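# Encoding Tight Typing for Strong Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner and Viso encode tight type systems for call-by-name (CBN) and call-by-value (CBV) in a tight system for the bang calculus. Their results concern surface reduction, and they leave strong reduction open. We give tight systems for the three calculi at every depth, including unbounded depth. They compute, for each level separately, the exact number of steps of each kind and the size of the normal form. The encodings are bijections on derivations. They preserve types and tightness, and need neither a relevance condition nor a correction of the counters. A variant of the same systems characterises strong normalisation and computes the exact maximum number of steps of each kind. A single reduction sequence attains all these maxima.

## 1 Introduction

A function may receive its argument unevaluated, as in **call-by-name (CBN)**, or only once it is a value, as in **call-by-value (CBV)**. Both disciplines are instances of Levy's **call-by-push-value** [20]. They also embed in the **bang calculus** [15, 10], an untyped version of it based on linear logic, where a modality $!$ marks the subterms that may be copied or erased.

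Such a common target should also account for the *cost* of programs. Kesner and Viso [19] obtain this by translating type derivations, for evaluation that never enters a bang. We extend their result to evaluation under bangs, which is what computing full normal forms requires.

**Quantitative Types.** Non-idempotent intersection types [17, 11] record how often each subterm is used, so a derivation bounds the length of evaluation. **Tight** systems [2] single out derivations for which the bound is exact, and count steps and the size of the result separately. The systems of [19] further separate **multiplicative** steps, which create a substitution, from **exponential** steps, which perform one.

**Strong Reduction.** The **level** of a redex is the number of bangs above it. At level $0$, all normalising sequences from a term have the same length [10]. This fails at deeper levels, where a redex may be copied or erased before it is contracted. There are therefore two quantities to measure:

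- the cost of **external** reduction, which enters a bang only when that bang will stay in the result;
- the worst-case cost over all reduction sequences.

**Contributions.** After presenting the calculi (Secs. 2 and 3), we define a system $\mathcal B_k$ for each $k\in\mathbb N\cup\{\omega\}$ (Sec. 4). A tight derivation gives the cost of every external normalisation down to level $k$, and the size of the result, level by level. The case $k=0$ is the setting of [19]. The case $k=\omega$ is strong reduction. A variant $\mathcal B_{\max}$ measures longest reductions (Sec. 5).

We then define the corresponding CBN and CBV systems (Sec. 6) and translate terms (Sec. 7) and derivations (Sec. 8). The main results, Thms. 27 and 28, say that *every* tight derivation of a translated term gives the exact measures of the source term.

This is stronger than [19] even for $k=0$. There, the target derivations must be *relevant*, the CBV translation need not preserve tightness, and the exponential counter is corrected by a function of the derivation (see Rem. 25). Two design choices remove these restrictions and give the counts by level:

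- A substitution step is charged to the application or closure that causes it. This is done for CBN in [19], and we do it in all three calculi.
- Each element of a multitype records the level at which it will be used.

**Related Work.** The closest work is [19], which builds on the surface system of [10]. Tight constants come from [2], and the division into persistent and consuming rules from [18]. For the pure $\lambda$-calculus, exact measures of leftmost and longest reductions are known [2, 9].

For strong CBV, Accattoli, Guerrieri and Leberle [3, 4] characterise normalisation using Ehrhard's types [14], in a calculus where variables are not values. The exact bound of [3] concerns multiplicative steps and size. It does not count exponential steps or separate levels. Our external contexts adapt those of [1, 3]. The recent tight system of [8] counts substitutions for useful open CBV, which does not evaluate under abstractions.

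For proof nets, the relational model measures stratified reduction [12] and longest reductions [13]. From [13] we take the idea of performing non-erasing steps first and then counting the erasing redexes that remain. Least-level reduction in the bang calculus is studied in [16], stratified CBN and CBV in [7], and the simulation of full reduction in [6]. These three works give no tight measures.

To our knowledge, the following are new: the tight systems for the strong bang calculus, the counts by level, the exact longest reductions for CBV, and the encodings of all these measures.

## 2 Call-by-Name and Call-by-Value

Terms, values and list contexts are given by

$$t,u::=v\mid t\,u\mid t[x\backslash u]\qquad v::=x\mid\lambda x.t\qquad L::=\Box\mid L[x\backslash t].$$

The **closure** $t[x\backslash u]$ binds $x$ in $t$, and $u$ is its argument. Terms are taken up to $\alpha$-conversion, and $t\{x\backslash u\}$ is capture-free substitution. A context $C$ is a term with one hole. An **occurrence** of $s$ in $t$ is a decomposition $t=C\langle s\rangle$.

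The rules are those of [5, 19]. They are capture-free, and we close them under *all* contexts:

$$\begin{array}{lrcl}
\text{both calculi:}& L\langle\lambda x.t\rangle\,u&\mapsto_{\mathsf m}&L\langle t[x\backslash u]\rangle\\
\text{CBN:}& t[x\backslash u]&\mapsto_{\mathsf e}&t\{x\backslash u\}\\
\text{CBV:}& t[x\backslash L\langle v\rangle]&\mapsto_{\mathsf e}&L\langle t\{x\backslash v\}\rangle .
\end{array}$$

An $\mathsf e$-redex $t[x\backslash u]$ is **erasing** if $x\notin\mathrm{fv}(t)$. A term is **strongly normalising** if it has no infinite reduction sequence.

**Levels.** In CBN, the level of an occurrence is the number of arguments, of applications or closures, that contain it. In CBV, call an occurrence of a value $v$ **applied** if it is the displayed one in a subterm $L\langle v\rangle\,u$. Adapting [16], the CBV level of an occurrence is the number of non-applied abstractions strictly above it.

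For $k\in\mathbb N\cup\{\omega\}$, a term is **$k$-normal** if it has no redex of level at most $k$. The $0$-normal terms are the head CBN and open CBV normal forms of [19]. The $\omega$-normal terms are the full normal forms.

**Weights.** A **weight** is a finite formal sum, with coefficients in $\mathbb N$, of symbols $\mathsf m_i,\mathsf e_i,\mathsf d_i,\mathsf s_i$ with $i\in\mathbb N$. We write $|w|_a$ for the sum of the coefficients of all the $a_i$ in $w$, and $\lfloor w\rfloor$ for $w$ with the $\mathsf d_i$ removed. The symbols $\mathsf d_i$ are used only for the bang calculus.

A step of kind $a$ at level $i$ costs $a_i$. For a finite sequence $\pi$, $\mathrm{cost}(\pi)$ is the sum over its steps.

The **size** $\|t\|^{\mathsf n}_k$ has one summand $\mathsf s_i$ for each application or abstraction of CBN level $i\le k$. The size $\|t\|^{\mathsf v}_k$ is defined likewise with CBV levels, an abstraction being counted at the level of its body.

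**Example 1.** Let $I=\lambda y.y$, $u_0=\lambda y.I\,y$, $D=\lambda x.z\,x\,x$ and $t_0=D\,(I\,u_0)$. Put $\beta_i=\mathsf m_i+\mathsf e_i$. Then

$$\begin{array}{lll}
\text{CBN:}& t_0\twoheadrightarrow z\,(I\,u_0)\,(I\,u_0)\twoheadrightarrow z\,u_0\,u_0\twoheadrightarrow z\,I\,I&\text{costs }\beta_0+4\beta_1,\\
\text{CBV:}& t_0\twoheadrightarrow D\,u_0\twoheadrightarrow z\,u_0\,u_0\twoheadrightarrow z\,I\,I&\text{costs }2\beta_0+2\beta_1.
\end{array}$$

For $k=\omega$, both sizes of the result are $2\mathsf s_0+2\mathsf s_1$. Reducing innermost redexes first takes only three $\mathsf m$-steps.

## 3 The $\lambda!$-Calculus

The bang calculus at a distance [10] has terms

$$t,u::=x\mid t\,u\mid\lambda x.t\mid\ !t\mid\mathrm{der}\,t\mid t[x\backslash u]$$

and the following rules, again closed under all contexts:

$$L\langle\lambda x.t\rangle\,u\mapsto_{\mathsf m}L\langle t[x\backslash u]\rangle\qquad t[x\backslash L\langle !u\rangle]\mapsto_{\mathsf e}L\langle t\{x\backslash u\}\rangle\qquad\mathrm{der}\,L\langle !t\rangle\mapsto_{\mathsf d}L\langle t\rangle .$$

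The level $\ell(C)$ is the number of bangs above the hole. A **surface** context $S$ is one of level $0$. Erasing redexes and costs are defined as before. The size $\|t\|_k$ has one $\mathsf s_i$ for each application or abstraction of level $i\le k$.

We write $\mathsf{abs}(t)$ if $t=L\langle\lambda x.u\rangle$, and $\mathsf{bang}(t)$ if $t=L\langle !u\rangle$. A term satisfying neither is **plain**. A **clash** is a term of one of these forms:

- $t\,u$ with $\mathsf{bang}(t)$;
- $t\,u$, $t[x\backslash u]$ or $\mathrm{der}\,u$ with $\mathsf{abs}(u)$.

A **$k$-result** is a term with no redex and no clash of level at most $k$.

**External Reduction.** Rigid terms $r$, external contexts $E$ and auxiliary contexts $R$ are given by

$$\begin{array}{rcl}
r&::=&x\mid r\,t\mid\mathrm{der}\,r\mid r[x\backslash r']\\
E&::=&R\mid\lambda x.E\mid\ !E\mid E[x\backslash r]\\
R&::=&S\mid r\,E\mid R\,t\mid t\,R\mid\mathrm{der}\,R\mid R[x\backslash r]\mid t[x\backslash R].
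\end{array}$$

A step is **$k$-external** if its context is external and has level at most $k$. Thus $0$-external reduction is surface reduction. In the absence of clashes, a redex of least level is external:

**Lemma 2 (Least Level).** If $C\langle s\rangle$ has no redex and no clash of level less than $\ell(C)$, then $C$ is external.

*Proof.* Consider a term with no redex and no clash of level $0$. At that level, the function of an application, the body of a dereliction and the argument of a closure are all plain. By induction, such a term is rigid if it is plain.

We prove by induction on $C$ that $C$ is an $E$, and is an $R$ whenever $C\langle s\rangle$ is plain. If $\ell(C)=0$, then $C$ is an $S$. Otherwise the observation above applies to $C\langle s\rangle$.

- $C=\lambda x.C'$ or $C={!C'}$. Then $C'$ is an $E$ by the i.h., and $C\langle s\rangle$ is not plain.
- $C=C'\,u$, $\mathrm{der}\,C'$ or $u[x\backslash C']$. Then $C'\langle s\rangle$ is plain. So $C'$ is an $R$, and so is $C$.
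- $C=u\,C'$. Then $u$ is rigid and $C'$ is an $E$, so $C$ is an $R$.
- $C=C'[x\backslash u]$. Then $u$ is rigid, and $C'\langle s\rangle$ is plain exactly when $C\langle s\rangle$ is. The i.h. concludes. ∎

## 4 Tight Type Systems for the $\lambda!$-Calculus

Fix $k\in\mathbb N\cup\{\omega\}$. All levels in types and judgements are natural numbers at most $k$.

$$\begin{array}{lrcl}
\textbf{(Tight Types)}&\theta&::=&\mathtt n\mid\mathtt a\mid\mathtt b\\
\textbf{(Types)}&\sigma,\tau,\rho&::=&\theta\mid M\mid M\to\sigma\\
\textbf{(Multitypes)}&M&::=&[\sigma_j^{\,l_j}]_{j\in J}\quad(J\text{ finite})
\end{array}$$

The constants $\mathtt n$, $\mathtt a$, $\mathtt b$ describe results that are respectively plain, abstractions and bangs. A multitype is a multiset, in which $\sigma^l$ stands for one use with type $\sigma$ at level $l$.

A typing context $\Gamma$ maps variables to multitypes, and $\mathrm{dom}(\Gamma)=\{x\mid\Gamma(x)\neq[\,]\}$ is finite. The sum of contexts is pointwise multiset union, and $\Gamma\setminus x$ resets $x$ to $[\,]$. A multitype is **neutral** if all its elements have the form $\mathtt n^l$. A typing context is neutral if all its multitypes are.

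A judgement $\Gamma\vdash_i t:\sigma$ has **level** $i$. The relation $\rho\lhd M$ says that an argument of type $\rho$ fits a variable of multitype $M$:

$$M\lhd M,\qquad\qquad\mathtt n\lhd M\ \text{ if $M$ is neutral.}$$

Put $c_i(\mathtt n)=0$, and $c_i(\rho)=\mathsf e_i$ for $\rho\ne\mathtt n$. Each rule of **system $\mathcal B_k$** has a **charge**, written after its name unless it is $0$. The persistent rules are:

$$\frac{\Gamma\vdash_i t:\mathtt n\quad\Delta\vdash_i u:\theta\quad\theta\neq\mathtt a}{\Gamma+\Delta\vdash_i t\,u:\mathtt n}\,(\mathtt{app_p};\ \mathsf s_i)\qquad\frac{\Gamma\vdash_i t:\theta\quad\Gamma(x)\text{ neutral}}{\Gamma\setminus x\vdash_i\lambda x.t:\mathtt a}\,(\mathtt{abs_p};\ \mathsf s_i)$$

$$\frac{\Gamma\vdash_i t:\mathtt n}{\Gamma\vdash_i\mathrm{der}\,t:\mathtt n}\,(\mathtt{dr_p})\qquad\frac{\Gamma\vdash_{i+1}t:\theta\quad i<k}{\Gamma\vdash_i\ !t:\mathtt b}\,(\mathtt{bg_p})\qquad\frac{k\neq\omega}{\vdash_k\ !t:\mathtt b}\,(\mathtt{stop})$$

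The consuming rules, together with the rules for variables and closures, are:

$$\frac{}{x:[\sigma^i]\vdash_i x:\sigma}\,(\mathtt{var})\qquad\frac{\Gamma\vdash_i t:M\to\tau\quad\Delta\vdash_i u:\rho\quad\rho\lhd M}{\Gamma+\Delta\vdash_i t\,u:\tau}\,(\mathtt{app_c};\ \mathsf m_i+c_i(\rho))$$

$$\frac{\Gamma\vdash_i t:\tau}{\Gamma\setminus x\vdash_i\lambda x.t:\Gamma(x)\to\tau}\,(\mathtt{abs_c})\qquad\frac{\Gamma\vdash_i t:\tau\quad\Delta\vdash_i u:\rho\quad\rho\lhd\Gamma(x)}{(\Gamma\setminus x)+\Delta\vdash_i t[x\backslash u]:\tau}\,(\mathtt{es};\ c_i(\rho))$$

$$\frac{(\Gamma_j\vdash_{l_j}t:\sigma_j)_{j\in J}}{\sum_j\Gamma_j\vdash_i\ !t:[\sigma_j^{\,l_j}]_{j\in J}}\,(\mathtt{bg_c})\qquad\frac{\Gamma\vdash_i t:[\sigma^i]}{\Gamma\vdash_i\mathrm{der}\,t:\sigma}\,(\mathtt{dr_c};\ \mathsf d_i)$$

The weight $w(\Phi)$ of a derivation is the sum of its charges. We write $\Gamma\vdash_i^w t:\sigma$ when the judgement has a derivation of weight $w$. A derivation is **tight** if its conclusion has a neutral context and a tight type. A derivation **for** $t$ is one whose conclusion has subject $t$ and level $0$.

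The **copies** of an occurrence in $\Phi$ are the subderivations that type this occurrence. Replacing each copy of the occurrence $C\langle s\rangle$ by a derivation of $s'$ with the same context, level and type gives a derivation of $C\langle s'\rangle$. Its final context, level and type are unchanged.

**System $\mathcal B_{\max}$** is $\mathcal B_\omega$ with two changes: $(\mathtt{bg_c})$ requires $J\neq\emptyset$, and we add the clause $\mathtt b\lhd[\,]$. An argument that will be erased must then be typed as if it were a result.

The lemmas of this section hold for both systems, with $k=\omega$ in $\mathcal B_{\max}$. In $\mathcal B_k$ every redex is called **active**. In $\mathcal B_{\max}$ every redex is active except the erasing ones.

**Lemma 3 (Shapes).** Let $\Phi$ derive $\Gamma\vdash_i t:\sigma$.

1. $\mathrm{dom}(\Gamma)\subseteq\mathrm{fv}(t)$.
2. If $\mathsf{abs}(t)$, then $\sigma$ is $\mathtt a$ or an arrow. If $\mathsf{bang}(t)$, then $\sigma$ is $\mathtt b$ or a multitype, which is non-empty in $\mathcal B_{\max}$.
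3. $t$ is not a clash.
4. In $\mathcal B_{\max}$, every occurrence in $t$ has a copy, and $\mathrm{fv}(t)\subseteq\mathrm{dom}(\Gamma)$.

*Proof.* Items 1, 2 and 4 are by induction on $\Phi$. For 2, note that $(\mathtt{es})$ keeps the type of the body. For 4, every rule of $\mathcal B_{\max}$ has at least one premise for each immediate subterm.

For 3, the function of an application has type $\mathtt n$ or an arrow. An argument, or the body of a dereliction, has type $\mathtt n$, $\mathtt b$ or a multitype. Item 2 then excludes every clash. ∎

**Soundness.** We first describe tight derivations on the parts of a term that are already evaluated.

**Lemma 4 (Tight Spreading).** Let $\Phi$ derive $\Gamma\vdash_i t:\sigma$, where $\Gamma$ is neutral and $t$ has no active redex of level $0$.

1. If $t$ is plain, then $\sigma=\mathtt n$.
2. If $\sigma$ is tight, then all premises of the last rule are tight.

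*Proof.* By induction on $t$.

- $t=x$. Then $\sigma=\mathtt n$ because $\Gamma$ is neutral.
- $t=\lambda x.u$ or $t={!u}$. A tight type forces $(\mathtt{abs_p})$, $(\mathtt{bg_p})$ or $(\mathtt{stop})$, whose premises are then tight.
- $t=t_1\,t_2$ or $t=\mathrm{der}\,t_1$. As $t$ is neither a redex nor a clash, $t_1$ is plain. Its context is a summand of $\Gamma$, so its type is $\mathtt n$ by the i.h. The last rule is thus $(\mathtt{app_p})$ or $(\mathtt{dr_p})$, which gives both items.
- $t=t_1[x\backslash t_2]$, with side condition $\rho\lhd M$. If $t_2$ is plain, the i.h. gives $\rho=\mathtt n$. Otherwise $\mathsf{bang}(t_2)$ holds and $t$ is an inactive redex, so Lem. 3 gives $M=[\,]$ and $\rho=\mathtt b$. In both cases $\rho$ is tight and $M$ is neutral. This gives item 2, and the i.h. on $t_1$ gives item 1. ∎

**Lemma 5 (Spreading Through Levels).** Let $\Phi$ be a tight derivation for $t$, and let $l\le k$ be finite. Suppose $t$ has no active redex of level less than $l$. Then every occurrence of level $l$ has exactly one copy, and this copy has level $l$. If $t$ has no active redex of level $l$ either, the copy and its premises are tight.

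*Proof.* By induction on $l$. We first show that each outermost occurrence of level $l$ has exactly one copy, which is tight and has level $l$. For $l=0$ this copy is $\Phi$. For $l>0$ the occurrence is the body of a bang of level $l-1$. By the i.h. this bang has one copy, which is tight and has level $l-1<k$. That copy ends with $(\mathtt{bg_p})$, as required.

Every rule for a constructor other than a bang has exactly one premise for each immediate subterm, at the same level. This gives the first claim. Iterating Lem. 4(2) gives the second. ∎

**Lemma 6 (Weight of Normal Forms).** Let $\Phi$ be a tight derivation for a term $p$ with no active redex of level at most $k$. Then $p$ has no clash of level at most $k$. In $\mathcal B_k$, $w(\Phi)=\|p\|_k$. In $\mathcal B_{\max}$, $w(\Phi)$ is $\|p\|_\omega$ plus one $\mathsf e_l$ for each erasing redex of level $l$.

*Proof.* By Lem. 5, each occurrence of level $l\le k$ has one copy, of level $l$, which is tight and has tight premises. So it is not a clash. For finite $k$, the bangs of level $k$ are typed by $(\mathtt{stop})$, so deeper occurrences have no copy.

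The four rules with subscript $\mathtt c$ have a non-tight premise or conclusion, so they do not occur. Each application or abstraction of level $l$ therefore contributes $\mathsf s_l$.

In an instance of $(\mathtt{es})$, Lems. 3 and 4(1) show that $\rho=\mathtt n$ exactly when the argument is plain, that is, when the closure is not a redex. The charge is $0$ in that case and $\mathsf e_l$ otherwise. ∎

**Lemma 7 (External Occurrences).** Let $\Phi$ derive $\Gamma\vdash_i C\langle s\rangle:\sigma$, with $\Gamma$ neutral and $i+\ell(C)\le k$. Suppose that $C$ is an $R$, or that $C$ is an $E$ and $\sigma$ is tight. Then this occurrence of $s$ has exactly one copy, of level $i+\ell(C)$.

*Proof.* In a neutral context, a rigid term can only have type $\mathtt n$. This is by induction. It is clear for a variable. For $r\,t$ and $\mathrm{der}\,r$, the i.h. forces the persistent rule. For $r[x\backslash r']$, the i.h. on $r'$ makes the multitype of $x$ neutral, so the i.h. applies to $r$.

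We now argue by induction on the grammar of $C$. The case $S$ holds as in Lem. 5, and the production $E::=R$ is immediate. In each other case exactly one premise contains the hole, and it satisfies the hypotheses:

- For $R\,t$, $t\,R$, $\mathrm{der}\,R$ and $t[x\backslash R]$, its context is a summand of $\Gamma$.
- For $r\,E$, the term $r$ has type $\mathtt n$. So the rule is $(\mathtt{app_p})$ and the premise is tight.
- For $R[x\backslash r]$ and $E[x\backslash r]$, the term $r$ has type $\mathtt n$. So the premise has a neutral context and type $\sigma$.
- For $\lambda x.E$, tightness forces $(\mathtt{abs_p})$.
- For $!E$, tightness and $i<k$ force $(\mathtt{bg_p})$, whose premise is tight and has level $i+1$. ∎

The next two lemmas are equivalences. Their converse directions are used for completeness.

**Lemma 8 (Substitution and Anti-Substitution).** Let $x\notin\mathrm{fv}(u)$. Then $\Gamma'\vdash_i^{w'}t\{x\backslash u\}:\tau$ holds if and only if there are judgements

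$$\Gamma\vdash_i^w t:\tau\qquad\text{and}\qquad(\Delta_j\vdash_{l_j}^{w_j}u:\sigma_j)_{j\in J}$$

with $\Gamma(x)=[\sigma_j^{\,l_j}]_{j\in J}$, $\ \Gamma'=(\Gamma\setminus x)+\sum_j\Delta_j$ and $w'=w+\sum_j w_j$.

*Proof.* Choose the binders of $t$ different from $x$ and not free in $u$. Every rule sums the contexts of its premises, removing only the variable it binds. So, in a derivation of $t$, the elements of $\Gamma(x)$ correspond one to one to the leaves $x:[\sigma_j^{\,l_j}]\vdash_{l_j}x:\sigma_j$.

From right to left, replace the $j$-th such leaf by the $j$-th derivation of $u$, and substitute $u$ for $x$ in all subjects. From left to right, replace by such a leaf each copy of each occurrence of $u$ created by the substitution.

In both directions the remaining rule instances keep their types, levels and number of premises. By Lem. 3(1), the multitypes of the variables they bind are also unchanged. Hence these instances stay valid and keep their charges. The equations follow, since leaves have charge $0$. ∎

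**Lemma 9 (Root Steps).** Let $s\mapsto_a s'$ with $s$ active. Then $\Gamma\vdash_i^w s:\sigma$ if and only if $\Gamma\vdash_i^{w'}s':\sigma$ for some $w'$ with $w=w'+a_i$.

*Proof.* A derivation of $L\langle t\rangle$ is a derivation of $t$, with the same type and level, followed by one $(\mathtt{es})$ for each substitution of $L$. Call these rules, with the derivations of their arguments, a *frame*. A frame constrains the derivation of $t$ only through its level and the multitypes of the variables bound by $L$. The rewriting rules are capture-free, so by Lem. 3(1) the subterm moved across $L$ contributes nothing to these multitypes.

- $s=L\langle\lambda x.t\rangle\,u$. By Lem. 3(2), a derivation of $s$ ends with $(\mathtt{app_c})$, and the abstraction is typed by $(\mathtt{abs_c})$. It thus consists of a frame and derivations of $\Gamma_1\vdash_i t:\sigma$ and $\Delta\vdash_i u:\rho$ with $\rho\lhd\Gamma_1(x)$. A derivation of $L\langle t[x\backslash u]\rangle$ consists of exactly the same data. The additional charges are $\mathsf m_i+c_i(\rho)$ and $c_i(\rho)$ respectively.

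- $s=t[x\backslash L\langle !u\rangle]$. A derivation of $s$ ends with $(\mathtt{es})$, with premise $\Gamma_1\vdash_i t:\sigma$ and $\rho\lhd\Gamma_1(x)$. Lem. 3(2) excludes $\rho=\mathtt n$. In $\mathcal B_{\max}$, activity and Lem. 3(4) give $\Gamma_1(x)\neq[\,]$ in every derivation of $t$. This excludes $\rho=\mathtt b$ and ensures the side condition of $(\mathtt{bg_c})$.

  So a derivation of $s$ consists of a frame, a derivation of $t$, and one derivation of $u$ for each element of $\Gamma_1(x)$, with additional charge $\mathsf e_i$. By Lem. 8, such data give a derivation of $L\langle t\{x\backslash u\}\rangle$ without that charge, and conversely.

- $s=\mathrm{der}\,L\langle !t\rangle$. By Lem. 3(2), the last rule is $(\mathtt{dr_c})$. So $!t$ is typed by $(\mathtt{bg_c})$ with a single premise, of type $\sigma$ and level $i$. Deleting these two rules is a bijection onto the derivations of $\Gamma\vdash_i L\langle t\rangle:\sigma$, and it removes the charge $\mathsf d_i$. ∎

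**Lemma 10 (Exact Subject Reduction).** Let $s\mapsto_a s'$ with $s$ active. Let $\Phi$ derive $\Gamma\vdash_i C\langle s\rangle:\sigma$, and let the copies of $s$ have levels $l_1,\dots,l_n$. Then $\Gamma\vdash_i C\langle s'\rangle:\sigma$ has a derivation $\Phi'$ with
$$w(\Phi)=w(\Phi')+a_{l_1}+\dots+a_{l_n}.$$

*Proof.* Apply Lem. 9 to each copy. ∎

**Theorem 11 (Soundness).** Let $\Phi$ be a tight derivation for $t$ in $\mathcal B_k$. Then every $k$-external sequence from $t$ is finite. Every maximal one $\pi:t\twoheadrightarrow p$ ends in a $k$-result, and
$$w(\Phi)=\mathrm{cost}(\pi)+\|p\|_k.$$

*Proof.* By Lems. 7 and 10, a $k$-external step preserves tight typability and removes exactly its own cost from the weight. So the sequences are finite, and $p$ has a tight derivation $\Psi$ with $w(\Phi)=\mathrm{cost}(\pi)+w(\Psi)$.

Suppose $p$ has a redex of level at most $k$, and take one of least level $l$. By Lems. 5 and 3(3), $p$ has no clash of level less than $l$. The redex is then external by Lem. 2, which contradicts maximality. Lem. 6 concludes. ∎

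The same argument shows that always contracting a redex of least level, while that level is at most $k$, produces one of these maximal sequences.

**Completeness.** We type the result and then expand.

**Lemma 12 (Tight Typing of Normal Forms).** Let $i\le k$, and let $p$ have no active redex and no clash of level at most $k-i$. Then $p$ has a tight derivation of level $i$. Its type is $\mathtt a$ if $\mathsf{abs}(p)$, $\mathtt b$ if $\mathsf{bang}(p)$, and $\mathtt n$ otherwise.

*Proof.* By induction on $p$.

- For $x$, use $(\mathtt{var})$ with type $\mathtt n$.
- For $\lambda x.t$, use the i.h. and $(\mathtt{abs_p})$.
- For $!t$, use $(\mathtt{stop})$ if $i=k$. Otherwise use the i.h. at level $i+1$ and $(\mathtt{bg_p})$.
- For $t\,u$ and $\mathrm{der}\,t$, the term $t$ is plain, and in the first case $\mathsf{abs}(u)$ fails. Use the i.h. and $(\mathtt{app_p})$ or $(\mathtt{dr_p})$.
- For $t[x\backslash u]$, the i.h. types $t$ in a neutral context $\Gamma$. If $u$ is plain, use $(\mathtt{es})$ with $\mathtt n\lhd\Gamma(x)$. Otherwise $p$ is an inactive redex, so $\Gamma(x)=[\,]$ and we use $\mathtt b\lhd[\,]$. ∎

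**Lemma 13 (Subject Expansion).** Let $s\mapsto_a s'$ with $s$ active. If $\Gamma\vdash_i C\langle s'\rangle:\sigma$ is derivable, then so is $\Gamma\vdash_i C\langle s\rangle:\sigma$.

*Proof.* Apply Lem. 9 from right to left to each copy of $s'$. ∎

**Theorem 14 (Completeness).** If $t$ reduces to a $k$-result $p$ by any sequence $\pi$, then there is a tight derivation for $t$ in $\mathcal B_k$. If $\pi$ is $k$-external, its weight is $\mathrm{cost}(\pi)+\|p\|_k$.

*Proof.* Lems. 12 and 13 give the derivation, and Thm. 11 gives its weight. ∎

**Example 15.** Take $k=\omega$ and $U=\lambda y.I\,!y$. Then $\vdash_1^{\beta_1+\mathsf s_1}U:\mathtt a$ and $\vdash_1^{2\beta_1+\mathsf s_1}I\,!U:\mathtt a$. Also
$$z:[\mathtt n^0]\vdash_0^{2\mathsf s_0}\lambda x.z\,!x\,!x:[\mathtt a^1,\mathtt a^1]\to\mathtt n.$$
Rules $(\mathtt{bg_c})$ and $(\mathtt{app_c})$ give a tight derivation for $(\lambda x.z\,!x\,!x)\,!(I\,!U)$ of weight $\beta_0+4\beta_1+2\mathsf s_0+2\mathsf s_1$. These are the CBN measures of Ex. 1.

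## 5 Longest Reductions

In $\mathcal B_{\max}$ every redex is typed, but an erasing step may remove free variables and so change the typing context. We treat this with an auxiliary system that admits weakening.

**Lemma 16 (Upper Bound).** Let $\Phi$ be a derivation for $t$ in $\mathcal B_{\max}$. For each $a\in\{\mathsf m,\mathsf e,\mathsf d\}$, every sequence from $t$ has at most $|w(\Phi)|_a$ steps of kind $a$. No term of such a sequence contains a clash.

*Proof.* Let $\mathcal B^+$ be $\mathcal B_{\max}$ with the more general axiom $\Delta+x:[\sigma^i]\vdash_i x:\sigma$, of charge $0$. We call $\Delta$ the *surplus* of the leaf. Items 2 to 4 of Lem. 3 still hold. In place of item 1, we choose binders pairwise distinct and outside the domain of the final context. The context of a subderivation then mentions only that domain and the binders above it.

Two facts hold in $\mathcal B^+$.

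- *Weakening preserves the weight.* Every derivation has a $(\mathtt{var})$ leaf, and we can enlarge its surplus.
- *The right-to-left direction of Lem. 8 holds with $w'\le w+\sum_j w_j$, coefficientwise.* If the $j$-th element of $\Gamma(x)$ belongs to a surplus, replace it there by $\Delta_j$ and discard the $j$-th derivation of $u$. Treat the other elements as before.

Now let $s\mapsto_a s'$ be any root step, with $\Gamma\vdash_i^w s:\sigma$ in $\mathcal B^+$. We claim that $\Gamma\vdash_i^{w'}s':\sigma$ with $w'+a_i\le w$.

Using the second fact, the proof of Lem. 9 covers every case except $s=t_1[x\backslash L\langle !u\rangle]$ typed with $\mathtt b\lhd[\,]$. In that case $x\notin\mathrm{fv}(t_1)$ by Lem. 3(4), so $s'=L\langle t_1\rangle$. Weaken the derivation of $t_1$ by the context of $!u$, and put it in the frame of $L$. This removes the charge $\mathsf e_i$ and the derivation of $!u$, which proves the claim.

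Every occurrence has at least one copy. So any step of kind $a$ preserves typability in $\mathcal B^+$, lowers $|w|_a$ by at least one, and raises no coefficient. For the same reason, a typable term contains no clash. ∎

**Lemma 17 (Erasure).** A $\lambda!$-term or CBV term with at least $g$ erasing redexes has a sequence of $g$ $\mathsf e$-steps.

*Proof.* If $g>0$, contract an erasing redex $t[x\backslash u]$ that contains no other. Its reduct $L\langle t\rangle$ has no new free variable, and has the same constructor under its outer list of substitutions. Each other erasing redex is disjoint from this one or contains it, so it remains an erasing redex. Conclude by induction on $g$. ∎

**Theorem 18 (Soundness and Completeness).** There is a tight derivation for $t$ in $\mathcal B_{\max}$ if and only if $t$ is strongly normalising and no term reachable from $t$ contains a clash.

For any such derivation $\Phi$ and each $a\in\{\mathsf m,\mathsf e,\mathsf d\}$, the maximum number of $a$-steps in a sequence from $t$ is $|w(\Phi)|_a$. One sequence attains all three maxima.

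*Proof.* Suppose $t$ is strongly normalising and reaches no clash. Contract active redexes until none is left, and apply Lems. 12 and 13. The converse and the upper bounds are Lem. 16.

To attain the bounds, repeatedly contract a redex of least level among the active ones. By Lem. 5 it has exactly one copy. So, by Lem. 10, a step of kind $a$ removes exactly one symbol $a_l$ from the weight. We reach a tightly typed term $q$ with no active redex.

By Lem. 6, the remaining weight has no $\mathsf m_l$ and no $\mathsf d_l$, and has one $\mathsf e_l$ for each erasing redex of $q$. Lem. 17 provides that many further $\mathsf e$-steps. ∎

## 6 Tight Call-by-Name and Call-by-Value

From now on $\kappa$ is either some $k\in\mathbb N\cup\{\omega\}$ or $\max$. Systems $\mathcal N_\kappa$ and $\mathcal V_\kappa$ use the types, the relation $\lhd$ and the notion of tightness of $\mathcal B_\kappa$. Each has an auxiliary judgement $\Vdash$. Derivations for a term, and copies, always end with a judgement $\vdash$. When $\kappa=\max$, we take $k=\omega$ and require $J\neq\emptyset$ below.

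**System $\mathcal N_\kappa$** has the rules $(\mathtt{var})$, $(\mathtt{abs_c})$, $(\mathtt{abs_p})$, $(\mathtt{app_c})$, $(\mathtt{app_p})$ and $(\mathtt{es})$. In the last three, the premise for the argument $u$ is written with $\Vdash$. Such premises are derived, at no charge, by

$$\frac{(\Gamma_j\vdash_{l_j}u:\sigma_j)_{j\in J}}{\sum_j\Gamma_j\Vdash_i u:[\sigma_j^{\,l_j}]_{j\in J}}\qquad\frac{\Gamma\vdash_{i+1}u:\theta\quad i<k}{\Gamma\Vdash_i u:\mathtt b}\qquad\frac{k\ne\omega}{\Vdash_k u:\mathtt b}$$

**System $\mathcal V_\kappa$** distinguishes a value from a single use of it, as in [3]. It has the rule $(\mathtt{es})$, and the rules $(\mathtt{var})$, $(\mathtt{abs_c})$ and $(\mathtt{abs_p})$ with their conclusions written with $\Vdash$. Values are typed as terms, at no charge, by

$$\frac{(\Gamma_j\Vdash_{l_j}v:\sigma_j)_{j\in J}}{\sum_j\Gamma_j\vdash_i v:[\sigma_j^{\,l_j}]_{j\in J}}\qquad\frac{\Gamma\Vdash_{i+1}v:\theta\quad i<k}{\Gamma\vdash_i v:\mathtt b}\qquad\frac{k\ne\omega}{\vdash_k v:\mathtt b}$$

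Applications are typed by

$$\frac{\Gamma\vdash_i t:[(M\to\tau)^i]\quad\Delta\vdash_i u:\rho\quad\rho\lhd M}{\Gamma+\Delta\vdash_i t\,u:\tau}\,(\mathtt{app^{\mathcal V}_c};\ \mathsf m_i+c_i(\rho))$$

$$\frac{\Gamma\vdash_i t:\nu\quad\Delta\vdash_i u:\theta\quad\nu\in\{\mathtt n,[\mathtt n^i]\}\quad\theta\ne\mathtt a}{\Gamma+\Delta\vdash_i t\,u:\mathtt n}\,(\mathtt{app^{\mathcal V}_p};\ \mathsf s_i)$$

The multitype $[\mathtt n^i]$ replaces the special constant that [19] uses for head variables. No rule decrements a counter.

**Example 19.** In $\mathcal V_\omega$, let $M=[\mathtt a^1,\mathtt a^1]$. With the terms of Ex. 1 we derive, in turn,
$$y:[\mathtt n^2]\vdash_1^{\beta_1}I\,y:\mathtt b,\qquad\Vdash_1^{\beta_1+\mathsf s_1}u_0:\mathtt a,\qquad\vdash_0^{\beta_0+2\beta_1+2\mathsf s_1}I\,u_0:M.$$
Since $z:[\mathtt n^0]\vdash_0^{2\mathsf s_0}D:[(M\to\mathtt n)^0]$, there is a tight derivation for $t_0$ of weight $2\beta_0+2\beta_1+2\mathsf s_0+2\mathsf s_1$.

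## 7 Untyped Translations

Girard's two translations, extended to closures, are

$$\begin{array}{llll}
x^{\mathsf n}=x&(\lambda x.t)^{\mathsf n}=\lambda x.t^{\mathsf n}&(t\,u)^{\mathsf n}=t^{\mathsf n}\,!u^{\mathsf n}&(t[x\backslash u])^{\mathsf n}=t^{\mathsf n}[x\backslash !u^{\mathsf n}]\\
x^{\mathsf g}={!x}&(\lambda x.t)^{\mathsf g}={!\lambda x.t^{\mathsf g}}&(t\,u)^{\mathsf g}=(\mathrm{der}\,t^{\mathsf g})\,u^{\mathsf g}&(t[x\backslash u])^{\mathsf g}=t^{\mathsf g}[x\backslash u^{\mathsf g}].
\end{array}$$

Both extend to contexts by mapping $\Box$ to $\Box$, and commute with plugging.

Each subterm $L\langle v\rangle\,u$ of $t$ produces a $\mathsf d$-redex in $t^{\mathsf g}$, formed by the $\mathrm{der}$ of the application and the bang of $v$. An **encoding** of $t$ is a term obtained from $t^{\mathsf g}$ by deleting any set of these pairs. Deleting all of them gives the translation $t^{\mathsf v}$ of [10, 19].

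For a context $C$ and a fresh variable $z$, define $C^{\mathsf v}$ by $(C\langle z\,z\rangle)^{\mathsf v}=C^{\mathsf v}\langle z\,!z\rangle$. For every $s$, the term $C^{\mathsf v}\langle s^{\mathsf v}\rangle$ is an encoding of $C\langle s\rangle$. It may retain one pair, with the $\mathrm{der}$ in $C^{\mathsf v}$ and the bang in $s^{\mathsf v}$.

The CBN level of the hole of $C$ is $\ell(C^{\mathsf n})$, and its CBV level is $\ell(C^{\mathsf v})$. A CBN step in context $C$ is **$k$-external** if $C^{\mathsf n}$ is external and has level at most $k$. For CBV we use $C^{\mathsf v}$. The head and open steps of [19] are $0$-external.

**Lemma 20 (CBN).** The term $t^{\mathsf n}$ has no clash, and $\|t^{\mathsf n}\|_k=\|t\|_k^{\mathsf n}$. The steps from $t^{\mathsf n}$ are exactly the translations of the CBN steps from $t$, with the same kinds and levels.

*Proof.* In $t^{\mathsf n}$ there is no dereliction, every argument is a bang, and no function satisfies $\mathsf{bang}$. So there is no clash, and every closure is a redex. The translation preserves and reflects the form $L\langle\lambda x.u\rangle$, and $(t\{x\backslash u\})^{\mathsf n}=t^{\mathsf n}\{x\backslash u^{\mathsf n}\}$. Hence redexes and their reducts correspond. Bangs surround exactly the arguments, so levels and sizes agree. ∎

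**Lemma 21 (CBV).**

1. The term $t^{\mathsf v}$ has no clash and no $\mathsf d$-redex, and $\|t^{\mathsf v}\|_k=\|t\|_k^{\mathsf v}$. An application or closure of $t$ has the same level as its image. It is a redex, or an erasing redex, exactly when its image is.
2. If $s\mapsto_{\mathsf m}s'$, then $s^{\mathsf g}$ reduces to $s'^{\mathsf g}$ by a $\mathsf d$-step and an $\mathsf m$-step, both of level $0$. If $s\mapsto_{\mathsf e}s'$, then $s^{\mathsf g}\mapsto_{\mathsf e}s'^{\mathsf g}$, and $s$ is erasing exactly when $s^{\mathsf g}$ is.

*Proof.* (1) The bangs of $t^{\mathsf v}$ surround exactly the non-applied values. This gives the claims on levels and size.

The image of an argument never satisfies $\mathsf{abs}$. It satisfies $\mathsf{bang}$ exactly when the argument has the form $L\langle v\rangle$. The image of a function never satisfies $\mathsf{bang}$. It satisfies $\mathsf{abs}$ exactly when the function has the form $L\langle\lambda x.u\rangle$. Each remaining dereliction has a body $L\langle T_1\,T_2\rangle$, which is plain. Free variables are preserved. These facts give the claims on clashes and redexes.

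(2) For $\mathsf m$, we have
$$(\mathrm{der}\,L^{\mathsf g}\langle !\lambda x.t^{\mathsf g}\rangle)\,u^{\mathsf g}\to_{\mathsf d}L^{\mathsf g}\langle\lambda x.t^{\mathsf g}\rangle\,u^{\mathsf g}\mapsto_{\mathsf m}L^{\mathsf g}\langle t^{\mathsf g}[x\backslash u^{\mathsf g}]\rangle.$$
For $\mathsf e$, write $v^{\mathsf g}={!V}$. Then $(t\{x\backslash v\})^{\mathsf g}=t^{\mathsf g}\{x\backslash V\}$ by induction on $t$. ∎

**Lemma 22 (Progress).** In CBN and in CBV, a redex of least level is external. So a term with no $k$-external step is $k$-normal.

*Proof.* For CBN, combine Lems. 20 and 2.

For CBV, let $s$ be a redex of least level $l$ in $C\langle s\rangle$. Each redex of $C\langle z\,z\rangle$ is formed by constructors of $C$, so it gives a redex of $C\langle s\rangle$ of the same level. Hence $C\langle z\,z\rangle$ has no redex of level less than $l$. By Lem. 21(1), neither has $C^{\mathsf v}\langle z\,!z\rangle$, and this term has no clash. So $C^{\mathsf v}$ is external by Lem. 2. ∎

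## 8 Typed Translations

Both typed translations are the identity on types and typing contexts. In particular, they preserve and reflect tightness.

**Call-by-Name.**

**Theorem 23.** There is a weight-preserving bijection between the derivations of $\Gamma\vdash_i t:\sigma$ in $\mathcal N_\kappa$ and those of $\Gamma\vdash_i t^{\mathsf n}:\sigma$ in $\mathcal B_\kappa$.

*Proof.* Map each judgement $\Delta\vdash_l u:\tau$ to $\Delta\vdash_l u^{\mathsf n}:\tau$, and each $\Delta\Vdash_l u:\tau$ to $\Delta\vdash_l\ !u^{\mathsf n}:\tau$. The rule instances of $\mathcal N_\kappa$ become exactly the instances of $\mathcal B_\kappa$ whose subject has the form $u^{\mathsf n}$ or $!u^{\mathsf n}$, with the same charges. ∎

**Call-by-Value.** We treat all encodings at once. We shall use $t^{\mathsf g}$ to simulate steps, $t^{\mathsf v}$ to recognise normal forms, and $C^{\mathsf v}\langle s^{\mathsf v}\rangle$ to count copies.

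**Theorem 24.** Let $T$ be an encoding of $t$. There is a bijection $\Phi\mapsto\Phi'$ between the derivations of $\Gamma\vdash_i t:\sigma$ in $\mathcal V_\kappa$ and those of $\Gamma\vdash_i T:\sigma$ in $\mathcal B_\kappa$, such that:

1. $w(\Phi)=\lfloor w(\Phi')\rfloor$.
2. The copies of an application or closure of $t$ correspond one to one to those of its image, with the same levels.
3. If $T=t^{\mathsf v}$, then for each $l$ the coefficient of $\mathsf d_l$ in $w(\Phi')$ is at most that of $\mathsf m_l$.

*Proof.* First let $T=t^{\mathsf g}$. Map a judgement $\vdash$ about $u$ to the same judgement about $u^{\mathsf g}$. Map a judgement $\Vdash$ about $v$ to the judgement $\vdash$ about $V$, where $v^{\mathsf g}={!V}$. The rules for variables, abstractions and closures then coincide, and the three rules for values become the three rules for bangs.

A derivation of level $l$ of $(\mathrm{der}\,t_1^{\mathsf g})\,t_2^{\mathsf g}$ ends in one of three ways:

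| Type of $t_1^{\mathsf g}$ | Rules in $\mathcal B_\kappa$ | Rule in $\mathcal V_\kappa$ |
|---|---|---|
| $[(M\to\tau)^l]$ | $(\mathtt{dr_c})$, $(\mathtt{app_c})$ | $(\mathtt{app_c^{\mathcal V}})$ |
| $[\mathtt n^l]$ | $(\mathtt{dr_c})$, $(\mathtt{app_p})$ | $(\mathtt{app_p^{\mathcal V}})$ with $\nu=[\mathtt n^l]$ |
| $\mathtt n$ | $(\mathtt{dr_p})$, $(\mathtt{app_p})$ | $(\mathtt{app_p^{\mathcal V}})$ with $\nu=\mathtt n$ |

The last column lists all the application rules of $\mathcal V_\kappa$, and the charges agree except for $\mathsf d_l$. Induction on $t$ gives the bijection, with items 1 and 2.

Any other encoding is reached from $t^{\mathsf g}$ by $\mathsf d$-steps. For each step, apply to every copy the bijection from the last case of Lem. 9. It deletes one $(\mathtt{dr_c})$ and one $(\mathtt{bg_c})$, and keeps all other rule instances with their levels and charges. So items 1 and 2 are preserved.

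For item 3, every dereliction of $t^{\mathsf v}$ has the form $\mathrm{der}\,L\langle T_1\,T_2\rangle$. If a copy of it ends with $(\mathtt{dr_c})$ at level $l$, then within that copy $T_1\,T_2$ has a multitype. So it is typed by $(\mathtt{app_c})$ at level $l$. This maps the instances of $(\mathtt{dr_c})$ injectively to instances of $(\mathtt{app_c})$ of the same level. ∎

**Remark 25.** The backward CBV statement in the arXiv version of [19] cannot be used as it stands. For $t=x\,y$, the term $x\,!y$ has a tight relevant derivation with counters $(0,0,1)$, and the correction $\widehat{\mathtt e}$ defined there is $-1$. The statement then predicts one exponential step from a normal form.

Relevance also excludes some normalising terms. A tight derivation of $((I\,x)\,y)^{\mathsf v}$ must apply dereliction to the type $[\mathtt n]$, which relevance forbids. In $\mathcal V_0$, the terms $x\,y$ and $(I\,x)\,y$ receive the correct weights $\mathsf s_0$ and $\mathsf m_0+\mathsf e_0+\mathsf s_0$.

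**Lemma 26.** Lems. 9, 10 and 13 hold for CBV steps and system $\mathcal V_\kappa$, with active redexes defined as in Sec. 4.

*Proof.* Let $s\mapsto_a s'$ be active. By Thm. 24 we may pass between $s,s'$ and $s^{\mathsf g},s'^{\mathsf g}$. By Lem. 21(2), the latter are related by an active step of kind $a$, possibly preceded by a $\mathsf d$-step. These steps have level $0$, so in a derivation of level $i$ each concerns exactly one copy, of level $i$. Apply Lem. 9 to these copies, in either direction, and remove the symbols $\mathsf d_l$. This gives Lem. 9 for $\mathcal V_\kappa$. The other two lemmas follow by replacing copies. ∎

**Exact Measures.** Let $(\mathsf x,\mathcal X)$ be $(\mathsf n,\mathcal N)$ or $(\mathsf v,\mathcal V)$. Reduction from $t$ means CBN or CBV reduction accordingly.

**Theorem 27 (Tight Encoding at Every Depth).** Let $k\in\mathbb N\cup\{\omega\}$. The following are equivalent:

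1. There is a tight derivation $\Phi$ for $t$ in $\mathcal X_k$.
2. There is a tight derivation $\Phi'$ for $t^{\mathsf x}$ in $\mathcal B_k$.
3. Every $k$-external sequence from $t$ is finite.
4. $t$ reduces to a $k$-normal form.

In that case, for all such $\Phi$ and $\Phi'$ and every maximal $k$-external sequence $\pi:t\twoheadrightarrow p$, the term $p$ is $k$-normal and
$$w(\Phi)=\lfloor w(\Phi')\rfloor=\mathrm{cost}(\pi)+\|p\|_k^{\mathsf x}.$$

*Proof.* Thms. 23 and 24 give $1\Leftrightarrow2$. They also show that each $\lfloor w(\Phi')\rfloor$ is the weight of some $\Phi$, so it suffices to prove the equation for $\Phi$. Lem. 22 gives $3\Rightarrow4$ and the $k$-normality of $p$.

For CBN, the remaining claims follow from Thms. 11 and 14 through Lem. 20. We now treat CBV.

$1\Rightarrow3$. Let $C\langle s\rangle\to C\langle s'\rangle$ be a $k$-external step from a tightly typed term. By Thm. 24, the derivation corresponds to a tight derivation for the encoding $C^{\mathsf v}\langle s^{\mathsf v}\rangle$. There, $s^{\mathsf v}$ has exactly one copy, of level $\ell(C^{\mathsf v})$, by Lem. 7. Since $s$ is an application or a closure, the same holds for $s$ by Thm. 24(2). By Lem. 26, the step preserves tight typability and removes exactly its own cost from the weight.

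So the sequences are finite, and $w(\Phi)=\mathrm{cost}(\pi)+w(\Psi)$ for a tight derivation $\Psi$ for $p$. By Lem. 21(1), $p^{\mathsf v}$ is a $k$-result. Thm. 24 and Lem. 6 then give $w(\Psi)=\|p^{\mathsf v}\|_k=\|p\|_k^{\mathsf v}$.

$4\Rightarrow1$. Let $t$ reduce to a $k$-normal form $q$. Then $q^{\mathsf v}$ is a $k$-result, so there is a tight derivation for it by Lem. 12. Thm. 24 gives one for $q$, and Lem. 26 expands it to $t$. ∎

**Theorem 28 (Tight Encoding of Longest Reductions).** The following are equivalent:

1. There is a tight derivation $\Phi$ for $t$ in $\mathcal X_{\max}$.
2. There is a tight derivation $\Phi'$ for $t^{\mathsf x}$ in $\mathcal B_{\max}$.
3. $t$ is strongly normalising.

In that case, for all such $\Phi$ and $\Phi'$ and each $a\in\{\mathsf m,\mathsf e\}$, the maximum number of $a$-steps in a sequence from $t$ is $|w(\Phi)|_a=|w(\Phi')|_a$. One sequence attains both maxima.

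*Proof.* As before, Thms. 23 and 24 give $1\Leftrightarrow2$ and reduce the claims about $\Phi'$ to those about $\Phi$. For CBN, apply Thm. 18 through Lem. 20. We now treat CBV.

$3\Rightarrow1$. Contract active redexes until reaching a term $q$ with none. By Lem. 21(1), $q^{\mathsf v}$ has no active redex and no clash. Conclude by Lem. 12, Thm. 24 and Lem. 26.

$1\Rightarrow3$, and the upper bounds. Translate $\Phi$ to a derivation for $t^{\mathsf g}$. By Lem. 21(2), each sequence from $t$ gives a sequence from $t^{\mathsf g}$ with the same numbers of $\mathsf m$- and $\mathsf e$-steps. Lem. 16 bounds these numbers.

To attain the bounds, repeatedly contract a redex of least level among the active ones. By Lem. 21(1), its image has the same property in the $\mathsf v$-translation. By Lem. 5 and Thm. 24(2), the redex has exactly one copy. So, by Lem. 26, a step of kind $a$ removes exactly one symbol $a_l$ from the weight.

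We reach a term $q$ whose redexes are all erasing. By Lem. 6 applied to $q^{\mathsf v}$, the remaining weight has no $\mathsf m_l$, and has one $\mathsf e_l$ for each of these redexes. Lem. 17 completes the sequence. ∎

Finally, the cost of the CBV translation is bounded at each level.

**Corollary 29.** Suppose $t$ reduces to a $k$-normal form in CBV. Take any maximal $k$-external sequences from $t$ and from $t^{\mathsf v}$. At each level, they have the same number of $\mathsf m$-steps and the same number of $\mathsf e$-steps. At each level, the second has no more $\mathsf d$-steps than $\mathsf m$-steps.

*Proof.* Compare the equations of Thms. 11 and 27 for a tight derivation for $t^{\mathsf v}$, and use Thm. 24(3). ∎

The bound is attained by $(I\,x)\,y$, whose translation takes one step of each kind.

## 9 Conclusion

Tight typing for CBN and CBV can be encoded in the bang calculus at every depth. This answers the question on strong reduction raised in [19]. The encodings are bijective on derivations, and the measures of a source term can be read from any tight derivation of its translation. The same encodings give exact worst-case measures.

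The other directions proposed in [19], including linear head reduction and the geometry of interaction, are not treated here. Also, our measures are read from derivations. It remains to be seen whether the counts by level can be recovered from the types of composable normal forms alone, as total counts are in [12, 3].
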